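\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\numberwithin{equation}{section}
\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}\newcommand{\CX}{\mathcal X}
\newcommand{\hBP}{\widehat{\mathbb P}{}^2}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hM}{\widehat{\mathfrak M}{}}
\newcommand{\hP}{\widehat{\mathcal P}{}}
\newcommand{\ud}{{\underline d}}
\newcommand{\hd}{{\widehat{\underline d}}}
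\newcommand{\Db}{\mathrm D^b}
\newcommand{\CEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title{Parabolic sheaves on the blown up plane without monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Framed parabolic torsion free sheaves on the blown up plane are classified by the
stable representations of the dented chainsaw quiver. This theorem of Kuznetsov
underlies the convolution diagram for affine Zastava constructed by Braverman and
Finkelberg. We give a short proof by taking direct images along the pencil of lines
through a point at infinity. The same argument applies to the Kleinian blowup.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The usual chainsaw}
The ADHM construction matches framed torsion free sheaves on $\BP^2$ with the stable
solutions of the matrix equation $AB-BA+pq=0$, see~\cite[Chapter~2]{N}. If the sheaves
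carry a parabolic structure along a line, this equation turns into a cyclic system
$A_{l+1}B_l-B_lA_l+p_{l+1}q_l=0$, the relations of the {\em chainsaw quiver}.
The second description follows from the first by taking the fixed points of a cyclic
group~\cite[Section~2]{FR}.

\subsection{The blowup}
The convolution diagram of Braverman and Finkelberg~\cite{BF} is built from parabolic
sheaves on the blowup $\hBP$ of the plane at the origin. Their main theorem,
\cite[Theorem~3.4]{BF}, due to A.~Kuznetsov, identifies the moduli space of these
sheaves with a moduli space of representations of the {\em dented} chainsaw quiver.
It is Theorem~\ref{main} below. Its prototypes without parabolic structure are due to
King~\cite{K1} and Nakajima--Yoshioka~\cite{NY}.

The proof in~\cite{BF} uses the ruling of $\hBP$ by the lines through the origin.
A framed sheaf can be nontrivial on all these lines, so its direct images are
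complexes. One resolves them in two ways, assembles a monad, recovers the arrows of
the quiver from several long exact sequences, and compares the degeneration of the
monad with stability by arguments from~\cite{NY}.

\subsection{Another pencil}
Our goal is a simpler proof. We use the lines through a point {\em at infinity}. The
framing line belongs to this pencil, and so the relevant direct images are sheaves.
They form a zigzag
$$T_0\leftarrow M_0\to T_1\leftarrow M_1\to\dots\leftarrow M_{N-1}\to T_N$$
on $\BP^1$, where $T_l$ has finite length and $M_l$ is an extension of $T_l$ by $\CO$.
Such a zigzag already is a quiver representation: $A_l$ describes $T_l$, $q_l$ is the
extension class, and the chainsaw relation says that $(B_l,p_{l+1})$ defines a map
$M_l\to T_{l+1}$. The line bundles producing the zigzag form a tilting bundle, so no
inverse construction has to be written down. Stability reduces to the fact that the
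multiplicity of a sheaf along the exceptional curve is nonnegative.
No result of~\cite{BF},~\cite{FR} or~\cite{NY} is used, nor is the ADHM theorem.

Zigzags of this kind come from gauge theory, where they encode vector bundles with two
flags; see Hurtubise~\cite{H} and Charbonneau--Hurtubise~\cite{ChH}. The closest work
is that of Cherkis and Hurtubise~\cite[Section~4]{CH1},~\cite{CH2}. They attach
essentially the same sheaves to vector bundles on a compactified Taub--NUT surface, and
in~\cite{CH1} recover the bundle by gluing two monads. The relation between their bows
and the dented chainsaw is noted in~\cite[Remark~2.6]{NT}. The tilting argument is
Beilinson's~\cite{Be}, in the relative form of Van den Bergh~\cite{VdB}; exceptional
collections are applied to framed sheaves in~\cite{BF} and~\cite{M}. What we add is the
observation that the zigzag comes from a tilting bundle, and the treatment of torsion
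free sheaves and stability that results from it.

\subsection{Structure of the paper}
Section~\ref{line} rewrites the quiver data as zigzags. Section~\ref{blowup} states and
proves the main theorem. Section~\ref{klein} is a complement which adapts the proof to
the Kleinian blowup and the rift quiver.

\subsection{Conventions}\label{conv}
The ground field is $\BC$, and sheaves are coherent. Families are taken over a scheme
$S$ of finite type. We omit the factor $S$ from the notation; a vector space then means
a vector bundle on $S$, and $H^0$ means the direct image to $S$. We use three standard
facts. The first two hold for flat families as well.

(i) Let $\vartheta:\CX\to X$ be the stack of $N$-th roots of a smooth curve $C_0$ on a
smooth surface, $\vartheta^*C_0=NC$. The functor $\vartheta_*$ is exact, and
$\vartheta_*\CO(aC)=\CO(\lfloor a/N\rfloor C_0)$. The rule $\CG_a=\vartheta_*\CG(aC)$
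identifies torsion free sheaves on $\CX$ with chains of torsion free sheaves
$\CG_a\subset\CG_{a+1}$ on $X$ such that $\CG_{a+N}=\CG_a(C_0)$. Vector bundles
correspond to vector bundles with an $N$-step flag of subbundles on
$C_0$~\cite{Bi},~\cite{BV}.

(ii) Pullback under the blowup of a point on a smooth surface identifies the sheaves
locally free at this point with the sheaves which are locally free near the exceptional
curve and trivial on it~\cite{S}.

(iii) If the derived restriction of a bounded complex to every closed fiber over $S$ is
a sheaf, then the complex is an $S$-flat sheaf~\cite[Lemma~4.3]{Br}.

\section{Quiver data as sheaves on a line}\label{line}

\subsection{Dented chainsaw}
Fix $N\geq1$. A module over the dented chainsaw quiver $\hQ$ consists of vector spaces
$V_0,\dots,V_N$, copies $W_0,\dots,W_{N-1}$ of one more space $W_\infty$, and maps
\begin{gather*}
B_l:V_l\to V_{l+1},\quad q_l:V_l\to W_l,\quad p_{l+1}:W_l\to V_{l+1}\qquad(0\leq l<N),\\
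A_l:V_l\to V_l\quad(0<l<N),\qquad \delta:V_0\to V_N,\qquad e:V_N\to V_0.
\end{gather*}
With the notation $A_0=e\delta$ and $A_N=\delta e$, the relations are
\begin{equation}\label{rel}
A_{l+1}B_l-B_lA_l+p_{l+1}q_l=0\qquad(0\leq l<N).
\end{equation}
We call a module {\em framed} if $W_\infty=\BC$, and {\em unframed} if $W_\infty=0$.

\subsection{One tooth}
Let $x$ be the coordinate on $\BP^1$. A sheaf $T$ on $\BP^1$ is called {\em finite} if
its support misses $\infty$. A finite sheaf (flat, in the case of a family) amounts to
the vector space $V=H^0(T)$ with the operator $A$ of multiplication by $x$. We write
$T=(V,A)$.

\begin{Lem}\label{tooth}
Let $T=(V,A)$ and $T'=(V',A')$, and let $W$ be a vector space.

{\em (a)} Every extension $0\to W\otimes\CO\to M\to T\to0$ is isomorphic, for a unique
$q:V\to W$ and by a unique isomorphism, to
$$M_q=\Coker\bigl((x-A,\,q):\ V\otimes\CO(-\infty)\to(V\oplus W)\otimes\CO\bigr).$$

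{\em (b)} The morphisms $M_q\to T'$ are the pairs $(B,p):V\oplus W\to V'$ satisfying
$A'B-BA+pq=0$.
\end{Lem}

\begin{proof}
(a) Since $\CO(-\infty)$ is acyclic, $H^0(M(-\infty))$ maps isomorphically onto $V$.
Hence $H^0(M)=V\oplus W$ canonically, and $x:H^0(M(-\infty))\to H^0(M)$ has the form
$(A,-q)$. Evaluation of sections induces a map $M_q\to M$. It is the identity on
$W\otimes\CO$ and on $T=\Coker(x-A)$, so it is an isomorphism. It is unique because
$\Hom(T,\CO)=0$. For $M=M_q$ the sections $V$ vanish at $\infty$, so this procedure
returns $q$.

(b) The equation says that $(B,p)\circ(x-A,\,q)=0$.
\end{proof}

\subsection{Zigzags}
By a {\em diagram} we mean a collection of sheaves and morphisms on $\BP^1$
$$T_0\xleftarrow{u}M_0\xrightarrow{b}T_1\xleftarrow{u}\cdots
\xleftarrow{u}M_{N-1}\xrightarrow{b}T_N,\qquad
T_0\xrightarrow{\delta}T_N\xrightarrow{e}T_0(\infty),$$
such that $e\delta=x$ and $\delta e=x$. Diagrams are the modules over the sheaf $\CA$ of
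$\CO_{\BP^1}$-algebras of paths with these two relations. A {\em zigzag} is a diagram
with all $T_l$ finite, together with exact sequences
\begin{equation}\label{ext}
0\to W_l\otimes\CO\to M_l\xrightarrow{u}T_l\to0\qquad(0\leq l<N).
\end{equation}
It is framed if all $W_l=\BC$, and unframed if all $W_l=0$. The construction in
Lemma~\ref{tooth} is functorial and exact. Applying it for each $l$ we get the following.

\begin{Cor}\label{zig}
Framed (resp.\ unframed) $\hQ$-modules are the same as framed (resp.\ unframed) zigzags,
with $T_l=(V_l,A_l)$. This identification respects flat families, as well as unframed
subobjects and quotients.\qed
\end{Cor}

\section{The blown up plane}\label{blowup}

\subsection{Stability conditions}\label{stab}
For an unframed module $U$ with spaces $U_0,\dots,U_N$ put
$\theta(U)=\dim U_0-\dim U_N$. A framed module is {\em stable} if

(S1) $\theta(U)\leq0$ for each of its unframed submodules $U$;

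(S2) $\theta(U)>0$ for each of its nonzero unframed quotients $U$.

\noindent
This is the $\zeta^-$-stability of~\cite[3.2]{BF}. Indeed, $\zeta^-$ gives weight $0$ to
the whole module and weight $\theta(U)-\varepsilon\sum\dim U_l$ to an unframed $U$,
where $0<\varepsilon\ll1$, and every submodule either is unframed or has an unframed
quotient.

For $\ud=(d_0,\dots,d_{N-1})$, let $\hM_\ud$ be the GIT moduli space of stable modules
with $\dim V_l=d_l$ and $\dim V_N=d_0$. Since $\dim W_\infty=1$, it is a fine moduli
space~\cite[Proposition~5.3]{K2}.

\subsection{Parabolic sheaves}\label{par}
Let $\hBP$ be the blowup at $[1:0:0]$ of the plane with coordinates $[z_0:z_1:z_2]$, and
let $E$ be the exceptional curve. The proper transforms of the lines $z_0=0$, $z_1=0$,
$z_2=0$ are denoted by $\ell_\infty$, $\ell'$, $\ell_0$. Put
$W=W_0\oplus\dots\oplus W_{N-1}$, with $W_l=\BC$.

A {\em framed parabolic sheaf} is a chain $\CF_i\subset\CF_{i+1}$, $i\in\BZ$, of torsion
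free sheaves on $\hBP$ with $\CF_{i+N}=\CF_i(\ell_0)$, together with an isomorphism
$\CF_0|_{\ell_\infty}\simeq W\otimes\CO$. Near $\ell_\infty$, the sheaf $\CF_0$ must be a
vector bundle, and $\CF_{l-N}/\CF_{-N}$, $0\leq l\leq N$, must be a subbundle of
$\CF_0|_{\ell_0}$ whose fiber at $\ell_0\cap\ell_\infty$ is
$W_0\oplus\dots\oplus W_{l-1}$. It has {\em degree} $\ud$ if $c_1(\CF_i)=i[\ell_0]$ and
$c_2(\CF_i)=d_{i\bmod N}$. Let $\hP_\ud$ be the moduli space of such sheaves.
This is the space of~\cite[3.3]{BF}, where the lines $W_l$ are labeled with a cyclic
shift and the degree is written in terms of $ch_2$, which here equals $c_2$ up to sign.

\begin{Thm}[Kuznetsov]\label{main}
The schemes $\hM_\ud$ and $\hP_\ud$ are isomorphic.
\end{Thm}

The rest of this section is the proof. We move the parabolic sheaves to a stack $\CX$
fibered over $\BP^1$ and show that $\Db(\CX)\simeq\Db(\CA)$. Then we check that framings
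correspond to framings, and torsion free sheaves to stable zigzags.

\subsection{Stack $\CX$}\label{stack}
Let $\sigma:X\to\hBP$ be the blowup at $c=\ell'\cap\ell_\infty$, with exceptional curve
$D_0$. The other curves keep their names. The function $x=z_1/z_0$ makes $X$ a conic
bundle over $\BP^1$ with disjoint sections $\ell_0$ and $D_0$. Its fiber over $\infty$ is
$\ell_\infty$, and its only singular fiber is $E\cup\ell'$, over $0$.

Let $\vartheta:\CX\to X$ be the stack of $N$-th roots of both sections, so that
$\ell_0=N\ell$ and $D_0=ND$, and let $f:\CX\to\BP^1$ be the projection. The stack $\CX$ is
toric: it is the quotient of an open subset of $\BA^5$ by a torus. The coordinates
$b,e,\delta,u,t$ on $\BA^5$ are the equations of the curves $\ell,E,\ell',D,\ell_\infty$,
which form a pentagon in this order. We have $x=e\delta/t$ and
$z_2/z_0=eb^N/(tu^N)$. Thus the Picard group is generated by $\ell,D,\ell_\infty$, and
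\begin{equation}\label{pic}
\ell'\sim N(\ell-D),\qquad E\sim\ell_\infty-\ell'.
\end{equation}
Since $\lfloor m/N\rfloor+\lfloor(-m-1)/N\rfloor=-1$ for all $m\in\BZ$,
\begin{equation}\label{acyc}
\CO(m\ell-(m+1)D)\ \text{ is acyclic on every fiber }f^{-1}(x),\ x\neq0.
\end{equation}

Put $\CG^\circ=\bigoplus_jW_j\otimes\CO(jD-(j+1)\ell)$. A {\em framing} of
$\CG\in\Db(\CX)$ is a pair of isomorphisms between the derived restrictions of $\CG$ and
$\CG^\circ$, one on $D$ and one on $\ell_\infty$, which agree on $D\cap\ell_\infty$. By
Nakayama's lemma, a framed complex is a vector bundle near $D\cup\ell_\infty$.

\begin{Lem}\label{move}
Framed parabolic sheaves on $\hBP$ are the same as framed torsion free sheaves on $\CX$,
and likewise for flat families.
\end{Lem}

\begin{proof}
By~\ref{conv}(i), a torsion free sheaf $\CG$ on $\CX$ is given by the sheaves
$\CG_{a,a'}=\vartheta_*\CG(a\ell+a'D)$. For a framed parabolic sheaf $\CF_\bullet$, the
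framing at $c$ trivializes all $\sigma^*\CF_i$ on $D_0$. For $0\leq j\leq N$ let
$\CG_{a,-j}\subset\sigma^*\CF_{a-N}$ consist of the sections whose values on $D_0$ lie in
$W_j\oplus\dots\oplus W_{N-1}$. The trivial bundle with the constant flag on $\ell_0$
produces $\CG^\circ$ in this way, so $\CG$ is framed.

Conversely, if $\CG$ is framed, then $\CG_{a,0}|_{D_0}$ has a flag with quotients
$W_j\otimes\CO$. As $H^1(D_0,\CO)=0$, this bundle is trivial and the flag is constant.
By~\ref{conv}(ii), the sheaves $\CG_{a,0}$ descend to a parabolic sheaf, which inherits
the framing on $\ell_\infty$. The flag on $D_0$ and the trivializations of its quotients
are constant, so they are determined by the framing at the point $D_0\cap\ell_\infty$.
Hence the two constructions are mutually inverse.
\end{proof}

\subsection{The tilting bundle}
Define
$$\CT_l=\CO(l\ell-lD),\qquad\CM_l=\CT_l(-D),\qquad
\CL=\bigoplus_{l=0}^N\CT_l\oplus\bigoplus_{l=0}^{N-1}\CM_l.$$
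The coordinates give maps $\CT_l\xleftarrow{u}\CM_l\xrightarrow{b}\CT_{l+1}$ and
$\CT_0\xrightarrow{\delta}\CT_N\xrightarrow{e}\CT_0(\ell_\infty)$. So for a sheaf $\CG$ on
$\CX$ the direct images $R^i\CG:=R^if_*(\CL\otimes\CG)$ are diagrams, and we have a functor
$$\Phi:\Db(\CX)\to\Db(\CA),\qquad\Phi(\CG)=Rf_*(\CL\otimes\CG)[1].$$
It commutes with derived restriction to the fibers over $S$. The fibers of $f$ are
curves, so a complex $\CG$ with cohomology sheaves $\CH^j$ gives exact sequences
\begin{equation}\label{leray}
0\to R^1\CH^j\to H^j\Phi(\CG)\to R^0\CH^{j+1}\to0.
\end{equation}

\begin{Prop}\label{tilt}
The functor $\Phi$ is an equivalence. The same holds over any open subset of
$\BP^1\times S$.
\end{Prop}

\begin{proof}
The bundle $\CEnd(\CL)$ is a sum of line bundles $\CO(a\ell+a'D)$ with $a,a'\geq-N$ and
$|a+a'|\leq1$. We check three properties.

(a) {\em $R^1f_*\CEnd(\CL)=0$.} The direct image of a summand on $X$ is
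$\CO(i\ell_0+jD_0)$, where $i,j\geq-1$ are not both $-1$. It has degree $i+j\geq-1$ on the
smooth fibers and bidegree $(i,j)$ on $E\cup\ell'$. So it has no $H^1$ on any fiber.

(b) {\em $f_*\CEnd(\CL)=\CA$.} Over $\BP^1\setminus0$ the stack $\CX$ is the product of
the base with a fixed fiber, from which $\CL,b,u,\delta$ are pulled back, and
$e=x\delta^{-1}$. So it is enough to work over $\BA^1$, where $t=1$. There the maps between
two summands of $\CL$ have a basis of monomials in $b,u,e,\delta$. The total degree of such
a monomial in $b,u$ is $a+a'\leq1$. If it equals $1$, the source is some $\CM_l$, and by
applying $b$ or $u$ first we arrive at $\CT_{l+1}$ or $\CT_l$. The remaining factor is
$x^j\delta^m$ or $x^je^m$, and it shifts the index by $\pm mN$. Hence either $m=0$, or
$m=1$ and it goes between $\CT_0$ and $\CT_N$. Thus the monomials are exactly the paths
modulo $e\delta=\delta e=x$, multiplied by powers of $x$.

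(c) {\em A sheaf $\CG$ with $R^0\CG=R^1\CG=0$ is zero.} Call a line bundle $L$ {\em null}
if $Rf_*(L\otimes\CG)=0$. This depends only on $L$ modulo $\ell_\infty$. For disjoint curves
$C,C'$ we have the exact sequence
$$0\to L\to L(C)\oplus L(C')\to L(C+C')\to0,$$
so if three of these four bundles are null, the fourth is null too. By~\eqref{pic}, the
pairs $(D,E)$ and $(\ell,\ell')$ give the quadruples
$$\CT_l,\ \CM_l,\ \CT_{l+N},\ \CM_{l+N}\qquad\text{and}\qquad
\CM_l,\ \CT_{l+1},\ \CM_{l+N},\ \CT_{l+N+1}\qquad(l\in\BZ).$$
Starting from $\CT_0,\CM_0,\dots,\CT_N$ and moving in both directions, we find that all
$\CT_l$ and $\CM_l$ are null. These are the bundles $\CO(a\ell+a'D)$ with
$a+a'\in\{0,-1\}$. The pair $(\ell,D)$ now shows that every line bundle is null. So the
pullback of $\CG$ to the quasiaffine torus torsor over $\CX$ has no sections, and $\CG=0$.

The rest is formal. On bounded above complexes $\Phi$ has the left adjoint
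$\Psi(Z)=\CL^\vee\otimes^{L}_{f^{-1}\CA}f^{-1}Z[-1]$. The unit $Z\to\Phi\Psi(Z)$ is
invertible for $Z=\CA$ by (a) and (b). It is then invertible for all $Z$, since $Z$ locally
has a free resolution. By (c) and~\eqref{leray}, a complex is zero (resp.\ bounded) if its
image under $\Phi$ is. So $\Psi$ preserves boundedness, and the cone of the counit, being
killed by $\Phi$, is zero.
\end{proof}

\subsection{Framings}\label{fr}
The bundle $\CT_l\otimes\CG^\circ$ is a sum of bundles~\eqref{acyc}. By base change,
$Rf_*(\CT_l\otimes\CG)$ therefore vanishes near $\infty$ for every framed $\CG$.
If $\CG$ is a torsion free sheaf, then $f_*(\CT_l\otimes\CG)$ is also torsion free, so it
is zero, and so is its subsheaf $f_*(\CM_l\otimes\CG)$. Thus
\begin{equation}\label{van}
R^0\CG=0\quad\text{for every framed torsion free sheaf }\CG,
\end{equation}
and $\Phi(\CG)=R^1\CG$ is a diagram.

\begin{Lem}\label{frame}
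Let $Z$ be a diagram and $\CG=\Psi(Z)$. The framings of $\CG$ correspond bijectively to
the structures of a framed zigzag on $Z$. If $Z$ is an unframed zigzag, then $\CG$
vanishes near $D\cup\ell_\infty$.
\end{Lem}

\begin{proof}
Since $\CM_l=\CT_l(-D)$, there are exact triangles
$$Rf_*(\CT_l\otimes\CG|_D)\to M_l\xrightarrow{u}T_l\qquad(0\leq l<N).$$
The curve $D$ is a $\mu_N$-gerbe over $\BP^1$, and $\CT_0,\dots,\CT_{N-1}$ realize the $N$
characters of $\mu_N$ on it. So the functors $f_*(\CT_l\otimes-)$ identify the sheaves on
$D$ with the $N$-tuples of sheaves on $\BP^1$, and they take $\CG^\circ|_D$ to
$(W_l\otimes\CO)$. Hence an isomorphism $\CG|_D\simeq\CG^\circ|_D$ is the same as a
collection of sequences~\eqref{ext}.

Such an isomorphism has at most one extension to $\ell_\infty$, because
$\CEnd(\CG^\circ)(-D)$ is a sum of bundles~\eqref{acyc}. If it extends, then the $T_l$ are
finite by~\ref{fr}. Conversely, suppose that the $T_l$ are finite. Over a neighborhood
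$\Omega$ of $\infty$, both $Z$ and $\Phi(\CG^\circ)$ are then identified with the diagram
$T_l=0$, $M_l=W_l\otimes\CO$. Proposition~\ref{tilt} turns this identification into an
isomorphism $\CG\simeq\CG^\circ$ on $f^{-1}(\Omega)$ which extends the given one.

The last assertion is the same argument with $W=0$.
\end{proof}

\subsection{Analysis of stability}\label{ass}
Here $S$ is a point. For a zigzag $Z$, let $\CH^j_Z$ be the cohomology sheaves of
$\Psi(Z)$. By~\eqref{leray} and property (c), they vanish for $j\neq0,1$, and
\begin{equation}\label{two}
0\to R^1\CH^0_Z\to Z\to R^0\CH^1_Z\to0,\qquad R^0\CH^0_Z=R^1\CH^1_Z=0.
\end{equation}
In particular, $Z\mapsto\CH^0_Z$ is left exact and $Z\mapsto\CH^1_Z$ is right exact.

Call a sheaf $\CK$ on $\CX$ {\em small} if its support misses $D\cup\ell_\infty$. The
support then lies in the union of $E$ and a finite set. Let $\mu(\CK)\geq0$ be the length
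of $\CK$ at the generic point of $E$. If $\mu(\CK)=0$, the support is finite and
$R^1\CK=0$. Since $u$ is invertible on $\CK$, both $R^0\CK$ and $R^1\CK$ are unframed
zigzags. By Riemann--Roch on $X$,
\begin{equation}\label{rr}
\theta(R^1\CK)-\theta(R^0\CK)=\chi(\CK(\ell_0))-\chi(\CK)=\mu(\CK)\,E\cdot\ell_0=\mu(\CK).
\end{equation}
For an unframed zigzag $U$ the sheaves $\CH^j_U$ are small by Lemma~\ref{frame},
so~\eqref{two} and~\eqref{rr} give
\begin{equation}\label{theta}
\theta(U)=\mu(\CH^0_U)-\mu(\CH^1_U).
\end{equation}

\begin{Prop}\label{tf}
A framed zigzag $Z$ is stable if and only if $\Psi(Z)$ is a torsion free sheaf.
\end{Prop}

\begin{proof}
Let $\Psi(Z)$ be a torsion free sheaf. For an unframed $U\subset Z$, the small sheaf
$\CH^0_U\subset\CH^0_Z$ is zero, so $\theta(U)\leq0$ by~\eqref{theta}. For an unframed
quotient $U$ we have $\CH^1_U=0$, so $\theta(U)=\mu(\CH^0_U)\geq0$. In case of equality,
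$U=R^1\CH^0_U=0$. Thus $Z$ is stable.

Conversely, let $Z$ be stable. As $\Psi(Z)$ is framed, both $\CH^1_Z$ and the torsion
subsheaf $\CK\subset\CH^0_Z$ are small. By~\eqref{two} and~\eqref{rr}, $R^0\CH^1_Z$ is an
unframed quotient of $Z$ with $\theta=-\mu(\CH^1_Z)\leq0$. It vanishes by (S2), and then
$\CH^1_Z=0$ by (c). Next, $R^0\CK\subset R^0\CH^0_Z=0$, and $R^0(\CH^0_Z/\CK)=0$
by~\eqref{van}. Hence $R^1\CK$ is an unframed subobject of $Z$ with $\theta=\mu(\CK)$.
Now (S1) forces $\mu(\CK)=0$. So $R^1\CK=0$, and $\CK=0$ by (c).
\end{proof}

\subsection{End of the proof}\label{end}
By~\eqref{van}, Lemma~\ref{frame} and Proposition~\ref{tf}, the functors $\Phi$ and $\Psi$
identify framed torsion free sheaves on $\CX$ with stable framed zigzags. They commute
with derived restriction to the fibers over $S$, so by~\ref{conv}(iii) they also identify
flat families of these objects. Together with Lemma~\ref{move} and Corollary~\ref{zig},
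this gives an isomorphism between the moduli functors of framed parabolic sheaves and of
stable $\hQ$-modules.

It remains to compare the discrete invariants. The subsheaf
$\CG_{l,-l}\subset\sigma^*\CF_{l-N}$ has quotient $\CO_{D_0}^{\,l}$, so
\begin{equation}\label{dim}
\dim V_l=-\chi(\CT_l\otimes\CG)=l-\chi(\CF_{l-N})\qquad(0\leq l\leq N).
\end{equation}
The framing implies $c_1(\CF_i)=i[\ell_0]+m[E]$ for an integer $m$ independent of $i$.
By~\eqref{dim},
$$\dim V_0-\dim V_N=\chi(\CF_0|_{\ell_0})-N=m.$$
If $m=0$, Riemann--Roch gives $\chi(\CF_i)=N+i-c_2(\CF_i)$, whence
$\dim V_l=c_2(\CF_{l-N})$. So $\CF_\bullet$ has degree $\ud$ exactly when its module lies
in $\hM_\ud$. Theorem~\ref{main} follows.\qed

\section{The Kleinian blowup}\label{klein}

\subsection{Rift}
Fix $k\geq1$. Replace $\hBP$ by the blowup of the ideal $(z_1^k,z_2)$, with its $A_{k-1}$
point $E\cap\ell'$ regarded as an orbifold point. Let $\hP^k$ be the moduli space of framed
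parabolic sheaves on this stack, defined as in~\ref{par}, with $\det\CF_0$ trivial.

The {\em rift quiver}~\cite[4.3]{BF} has $k$ rows $V^r_0,\dots,V^r_N$, $r\in\BZ/k\BZ$. Each
row carries arrows $A_l,B_l$, and only the row $r=0$ carries arrows $p,q$. The rows are
joined by $e:V^r_N\to V^{r+1}_0$ and $\delta:V^{r+1}_0\to V^r_N$, and~\eqref{rel} holds in
each of them. Stability is defined by (S1) and (S2) with
$\theta(U)=\sum_r(\dim U^r_0-\dim U^r_N)$. Let $\hM^k_\hd$ be the moduli space of stable
modules of dimension $\hd=(d^r_l)$.

\begin{Thm}\label{maink}
The scheme $\hP^k$ is the disjoint union of the schemes $\hM^k_\hd$ over all $\hd$ such that
$d^0_0=d^0_N$ and $d^r_0=\dots=d^r_N$ for $r\neq0$.
\end{Thm}

For the pieces containing locally free sheaves, this is the identification
of~\cite[Theorem~4.5]{BF}. The pieces are called connected components there. Their
connectedness is not proved in~\cite{BF}, and we do not prove it either.

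\subsection{The staircase}
Put $n=kN$ and $W_l=0$ for $N\leq l<n$. Construct $\CX$ and $\CG^\circ$ as
in~\ref{stack}, but with roots of order $n$. Now $z_2/z_0=e^kb^n/(tu^n)$. The Picard group
is freely generated by $\ell,D,E$, with $\ell_\infty\sim n(\ell-D)+kE$ and
$\ell'\sim\ell_\infty-E$. For $(i,r)\in\frac12\BZ\times\BZ$ set
$$L(i,r)=\CO(\lfloor i\rfloor\ell-\lceil i\rceil D+rE),\qquad
\Sigma=\{(i,r):\ rN\leq i\leq(r+1)N\}.$$
Translation by $(n,k)$ preserves the staircase $\Sigma$ and twists $L(i,r)$ by
$\ell_\infty$. Let $\CL$ be the sum of the $L(i,r)$ over the points of $\Sigma$ with
$0\leq r<k$. Its summands are $\CT^r_l=L(rN+l,r)$ and $\CM^r_l=L(rN+l+\frac12,r)$.

A diagram now has $k$ rows joined by $e$ and $\delta$, and Lemma~\ref{tooth} identifies
zigzags with modules over the rift quiver. Lemmas~\ref{move} and~\ref{frame} hold with the
same proofs, for chains of period $n$, since $E$ misses $D\cup\ell_\infty$. To obtain
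Propositions~\ref{tilt} and~\ref{tf} we must recheck (a), (b), (c) and~\eqref{rr}.

For (a) and (b) we may again work over $\BA^1$. A Laurent monomial
$b^\alpha e^\beta\delta^\gamma u^\eta$ between two summands of $\CL$ has
$|\alpha+\eta|\leq1$, and the vector $((\alpha-\eta)/2,\ \beta-\gamma)$ joins two points of
$\Sigma$. The \v Cech complex of the three toric charts shows that the monomial
contributes to $H^1$ only if the negative entries of $(\alpha,\beta,\gamma,\eta)$ are not
consecutive. As $\alpha$ and $\eta$ are not both negative, the negative entries would have
to be $\alpha,\gamma$ or $\beta,\eta$. In both cases the two coordinates of our vector have
strictly opposite signs, which is impossible on a staircase. This proves (a). As before,
a regular monomial consists of at most one arrow $b$ or $u$ followed by $x^je^m$ or
$x^j\delta^m$. The vertical segments of $\Sigma$ have length one, and (b) follows.

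For (c), the pairs $(D,E)$ and $(\ell,\ell')$ relate the four corners of any rectangle
$[i,i+\frac12]\times[r,r+1]$. Consecutive rows of $\Sigma$ share a column, so by induction
the rows $r,\dots,r'$ are all null on $[rN,(r'+1)N]$. Thus all $L(i,r)$ are null, and we
finish as before.

Finally, let $\CK$ be small. The left side of~\eqref{rr} is the sum over $0\leq r<k$ of
$\chi(\CK((r+1)N\ell+rE))-\chi(\CK(rN\ell+rE))$. Each term is computed by the kernel and
cokernel of $b^N$, which have finite support on $\ell$, so the twist by $rE$ can be
dropped. The sum then telescopes to $\chi(\CK(\ell_0))-\chi(\CK)=\mu(\CK)$.

\subsection{Dimension vectors}
As in~\ref{end}, the stable modules of all dimensions are now identified, also in
families, with the framed chains $\CG_a\subset\CG_{a+1}$, $\CG_{a+n}=\CG_a(\ell_0)$, on the
Kleinian blowup. Let $0<r<k$, $0\leq l<N$ and $a=rN+l$. Then $M^r_l=T^r_l$, and
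$b:M^r_l\to T^r_{l+1}$ is surjective with kernel a twist of $f_*(\CG_{a+1}/\CG_a)$. Hence
$\CG_{a+1}/\CG_a$ has length $d^r_l-d^r_{l+1}$. So the conditions on the rows $r\neq0$ say
that $\CG_N=\dots=\CG_n$. Equivalently, the sheaves $\CF_{a-N}=\CG_a$, $0\leq a\leq N$,
define a parabolic sheaf of period $N$. The framing gives $\det\CF_0=\CO(mE)$ for some
$m$, and~\eqref{dim}, applied to the row $r=0$, gives $m=d^0_0-d^0_N$.
Theorem~\ref{maink} follows.\qed

\end{document}
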